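\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lT}{\underline{\Theta}}
\newcommand{\uT}{\overline{\Theta}}

\title[Optimal logarithmic Hessian estimates]{Optimal logarithmic Hessian estimates for non-uniformly elliptic equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when supersolutions of non-uniformly elliptic equations in non-divergence form satisfy a logarithmic Hessian estimate. If $\lambda^{-1}\in L^p$ and $f/\lambda\in L^\sigma$, an estimate of order $\tau$ holds exactly when $p\geq n-1$, $\tau\leq p/(n-1)$ and $\sigma\geq n$. We find the best constant and, for every prescribed unbounded distribution of $\lambda^{-1}$, the exact leading order of the worst logarithmic Hessian tail. For solutions the best constant is halved if $n\geq3$, while planar strong solutions satisfy a sharp Sobolev estimate. With a larger constant, the estimate extends to unbounded nonnegative supersolutions.
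\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}

By a theorem of Lin~\cite{Lin86}, a small power $\varepsilon$ of the Hessian of a solution to a uniformly elliptic equation in non-divergence form is locally integrable, however rough the coefficients are. The one-sided version for supersolutions is a basic tool in the fully nonlinear theory~\cite{CC95}. The dependence of $\varepsilon$ on the ellipticity ratio was studied by Armstrong--Silvestre--Smart~\cite{ASS12}, Mooney~\cite{Moo19} and Nascimento--Teixeira~\cite{NT23,NT26}. The last of these papers finds the optimal $\varepsilon$ in the plane, and in dimension three for ratios up to $4$.

This paper concerns equations whose ellipticity is controlled only in an integral sense. Let $n\geq2$ and $\lambda:B_1\to(0,1]$. For a symmetric matrix $M$ with positive and negative parts $M^\pm\geq0$, put
\[
\mathcal M^-_{\lambda,1}(M)=\lambda\tr M^+-\tr M^-,\qquad \mathcal M^+_{\lambda,1}(M)=\tr M^+-\lambda\tr M^-.
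\]
We call $u$ a \emph{supersolution} if
\begin{equation}\label{eq-super}
\mathcal M^-_{\lambda,1}(D^2u)\leq f\quad\text{in }B_1,
\end{equation}
and a \emph{solution} if $\mathcal M^-_{\lambda,1}(D^2u)\leq|f|$ and $\mathcal M^+_{\lambda,1}(D^2u)\geq-|f|$. Unless stated otherwise, two interpretations are allowed. In the \emph{viscosity} sense, $u$, $f$ and the coefficients are continuous in $B_1$. In the \emph{strong} sense, $u\in W^{2,n}_{\mathrm{loc}}(B_1)$, the data are measurable, and the inequalities hold a.e. The Hessian is measured from below by
\[
\lT_u(x)=\inf\Big\{a\geq0:\ \exists\,\xi\in\mathbb R^n,\ u(y)\geq u(x)+\xi\cdot(y-x)-\frac a2|y-x|^2\ \text{ for all }y\in B_1\Big\},
\]
and from above by $\uT_u=\lT_{-u}$.

Under the hypothesis $\lambda^{-1}\in L^p$, Armstrong--Smart~\cite{AS14} proved decay of oscillation for $p\geq n$. Bowman~\cite{Bow26} obtained a logarithmic weak Harnack inequality for $p>n-1$. The first Hessian estimate is due to Kim--Lee~\cite[Theorems~1.1 and~5.2]{KL26}, who bounded
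\begin{equation}\label{eq-quantity}
\int_{B_1}\log^\tau(1+\lT_u)\dd x\quad\text{in terms of}\quad\|u\|_{L^\infty(B_1)},\ \ \|\lambda^{-1}\|_{L^p(B_1)},\ \ \|f^+/\lambda\|_{L^\sigma(B_1)}
\end{equation}
for $p>n-1$, $\tau=p/(n-1)$ and $\sigma=\max\{n,p/(p-n+1)\}$. They showed that $\tau>p$ is impossible, and left open the range $p/(n-1)<\tau\leq p$ for $n\geq3$. Note that their $\sigma$ tends to infinity as $p$ decreases to $n-1$. Our aim is to find the optimal form of this estimate.

\subsection{Main results}
Throughout, $\|M\|$ is the Frobenius norm, Lebesgue norms and oscillations are taken over $B_1$ unless indicated, and
\[
c_n=\frac1{n(n-1)^n}.
\]
The first theorem reaches the endpoint $p=n-1$ and requires only $\sigma=n$.

\begin{theorem}[Sharp logarithmic Hessian estimate]\label{thm-main}
Let $n-1\leq p<\infty$, $\tau=p/(n-1)$, $\lambda^{-1}\in L^p(B_1)$, $\delta\in(0,1)$ and $U>0$. There is $C=C(n,p,\delta)$ such that the following hold.
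\begin{enumerate}[\rm(i)]
\item If $u$ is a supersolution and $\osc u+\|f^+/\lambda\|_{L^n}\leq U$, then
\[
\big\|\log^+(\lT_u/U)\big\|_{L^\tau}\leq(c_n+\delta)\,\tau\,\|\lambda^{-1}\|_{L^p}^{n-1}+C.
\]
\item If $u$ is a solution and $\osc u+\|f/\lambda\|_{L^n}\leq U$, then $u$ is twice differentiable a.e., and
\[
\big\|\log^+(\|D^2u\|/U)\big\|_{L^\tau}\leq\Big(\frac{c_n}2+\delta\Big)\tau\,\|\lambda^{-1}\|_{L^p}^{n-1}+C.
\]
\end{enumerate}
\end{theorem}

Since $\log(1+t)\leq\log^+(t/U)+\log(1+U)$, this contains the Hessian estimates of \cite{KL26}. The next theorem shows that the exponents and leading constants are optimal. In particular, it answers the question left open there.

\begin{theorem}[Optimality]\label{thm-optimal}
Let $p,\tau,\sigma\in(0,\infty)$.
\begin{enumerate}[\rm(i)]
\item A bound of the form \eqref{eq-quantity} holds for all supersolutions if and only if
\[
p\geq n-1,\qquad\tau\leq\frac p{n-1},\qquad\sigma\geq n.
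\]
The same is true if the integral is restricted to $B_{1/2}$.
\item If $n\geq3$, the first two conditions are necessary even to bound $\int_{B_{1/2}}\log^\tau(1+\|D^2u\|)\dd x$ for smooth solutions with $f=0$.
\item For every $p\geq n-1$, Theorem~\ref{thm-main}\,{\rm(i)} fails if $c_n+\delta$ is replaced by a number less than $c_n$. If $n\geq3$, Theorem~\ref{thm-main}\,{\rm(ii)} fails if $c_n/2+\delta$ is replaced by a number less than $c_n/2$.
\end{enumerate}
\end{theorem}

\subsection{Arbitrary distributions of the ellipticity}
Both theorems come from a rearrangement inequality and its converse, Propositions~\ref{prop-upper} and~\ref{prop-lower}, which are not tied to Lebesgue spaces. For $h\geq0$, let $h^*(m)=\inf\{s\geq0:|\{h>s\}|\leq m\}$ be its decreasing rearrangement.

Given a nonincreasing function $\mathsf w:(0,|B_1|)\to[1,\infty)$, let $T(m)$ be the supremum of $(\log^+\lT_u)^*(m)$ over all $\lambda$, $f$ and supersolutions $u$ with
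\[
(\lambda^{1-n})^*\leq\mathsf w\quad\text{and}\quad\osc u+\|f/\lambda\|_{L^n}\leq1.
\]
Let $T_{\mathrm{sol}}(m)$ be the corresponding supremum of $(\log^+\|D^2u\|)^*(m)$ over solutions.

\begin{theorem}[The extremal tail]\label{thm-tail}
If $\mathsf w$ is unbounded and integrable, then, as $m\to0$,
\[
T(m)=(c_n+o(1))\,\mathcal I(m),\qquad\text{where }\ \mathcal I(m)=\int_0^{|B_1|}\frac{\mathsf w(r)}{m+r}\dd r,
\]
and $T_{\mathrm{sol}}(m)=(c_n/2+o(1))\,\mathcal I(m)$ when $n\geq3$. If $\mathsf w$ is not integrable, then $T(m)=\infty$ for all $m\in(0,|B_1|)$, and the same holds for $T_{\mathrm{sol}}$ when $n\geq3$.
\end{theorem}

For example, if $\lambda^{-1}$ has the exponential tail $\mathsf w(r)=\log^{n-1}(e|B_1|/r)$, then $T(m)\sim(c_n/n)\log^n(1/m)$.

\subsection{Unbounded supersolutions and linear equations}
If we give up the best constant, no upper bound on $u$ is needed. Moreover, for a linear inequality
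\begin{equation}\label{eq-linear}
\tr(\mathbf A(x)D^2u)\leq f\quad\text{in }B_1,\qquad\mathbf A(x)>0,
\end{equation}
the determinant can replace the smallest eigenvalue. We set
\begin{equation}\label{eq-Kg}
\mathcal K=\lambda^{1-n},\quad g=\frac{f^+}\lambda\quad\text{for \eqref{eq-super}};\qquad\mathcal K=\frac{(\tr\mathbf A)^n}{\det\mathbf A},\quad g=\frac{f^+}{(\det\mathbf A)^{1/n}}\quad\text{for \eqref{eq-linear}}.
\end{equation}

\begin{theorem}\label{thm-unbounded}
Let $u\geq0$ satisfy \eqref{eq-super} or \eqref{eq-linear}, let $1\leq\tau<\infty$, and suppose that $u(0)+\|g\|_{L^n}\leq U$ with $U>0$. Then
\[
\Big\|\log^+\frac{u+\lT_u}U\Big\|_{L^\tau}\leq C(n,\tau)\,\|\mathcal K\|_{L^\tau}.
\]
\end{theorem}

Thus, if $\lambda I\leq\mathbf A\leq I$ and only $j$ eigenvalues degenerate, the condition $\lambda^{-1}\in L^p$ with $p\geq j$ gives the order $p/j$.

\subsection{Solutions in the plane}
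The restriction $n\geq3$ in the optimality statements for solutions cannot be removed.

\begin{theorem}\label{thm-plane}
Let $n=2$ and $1\leq p<\infty$. Every bounded strong solution satisfies
\[
\|D^2u\|_{L^{2p/(p+1)}(B_{1/2})}\leq C\|\lambda^{-1}\|_{L^p}^{1/2}\Big(\|\lambda^{-1}\|_{L^1}^{1/2}\|u\|_{L^\infty}+\|f/\lambda\|_{L^2}\Big)
\]
with an absolute constant $C$, and the exponent $2p/(p+1)$ cannot be increased. If instead $0<p<1$, there are smooth solutions $u_N$ with $f=0$ such that $\|u_N\|_{L^\infty}$ and $\|\lambda_N^{-1}\|_{L^p}$ are bounded and $\|D^2u_N\|\to\infty$ in measure.
\end{theorem}

\subsection{Methods and earlier work}
As in \cite{Moo19,KL26}, the upper bounds are obtained by sliding paraboloids globally. The idea of retaining the spectral data in the Jacobian until all openings have been integrated is due to Nascimento--Teixeira~\cite{NT26}, for constant ellipticity. The main term in Lemma~\ref{lem-jacobian} is the leading part of their kernel of index one. We apply the area formula to whole contact sets. We then divide by the measure of the non-contact set and integrate only over those openings at which this measure varies slowly.

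The examples are laminates of Hessians, in the tradition of \cite{AFS08}. For uniformly elliptic equations, Le--Sun--Tran~\cite{LST26} disproved interior $W^{1,1}$ estimates for solutions in dimension three. Chen--Trudinger--Wang~\cite{CTW26} used diagonal splittings stopped according to the index, as well as integrated characteristic polynomials, to find the sharp exponent in the maximum principle. Our building block has similar ingredients, but it returns almost all of its mass to matrices that are admissible with $\lambda=1$. Blocks with unrelated ellipticity ratios can therefore be combined to match any prescribed distribution. The planar estimate uses Bernstein's classical determinant argument.

\subsection{Organization of the paper}
Section~\ref{sec-preliminaries} contains the measure estimate and a rearrangement lemma. Theorems~\ref{thm-main} and~\ref{thm-unbounded} are proved in Section~\ref{sec-main}, Theorems~\ref{thm-optimal} and~\ref{thm-tail} in Section~\ref{sec-counterexamples}, and Theorem~\ref{thm-plane} in Section~\ref{sec-plane}.

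\section{Preliminaries}\label{sec-preliminaries}

Let $u\geq0$ be continuous in $B_1$ and let $a>0$. We use the sets
\begin{align*}
A_a&=\{\lT_u\leq a\},\\
E_a&=\big\{x\in B_1:\ x\text{ minimizes }u+\tfrac a2|\cdot-y|^2\text{ over $B_1$ for some }y\in\overline B_1\big\},\\
V_a&=\big\{y\in B_1:\ \inf\nolimits_{B_1}\big(u+\tfrac a2|\cdot-y|^2\big)<\tfrac a2(1-|y|)^2\big\}.
\end{align*}
The slopes of touching paraboloids of bounded opening are locally bounded. Hence the infimum defining $\lT_u$ is attained when finite, and $A_a$ is relatively closed in $B_1$. The set $E_a\subset A_a$ is also relatively closed, and $V_a$ is open. Since $u\geq0$, for $y\in V_a$ the infimum is attained in $B_1$. The minimizers form a compact subset of $E_a$ when $y$ ranges over a compact subset of $V_a$.

\begin{lemma}[Measure estimate]\label{lem-measure}
Let $u\geq0$ satisfy \eqref{eq-super} or \eqref{eq-linear}. There is a measurable symmetric matrix field $H$ on $\{\lT_u<\infty\}$ which satisfies the same inequality as $D^2u$ a.e., such that $-\lT_uI\leq H\leq\uT_uI$ a.e. and
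\begin{equation}\label{eq-area}
|V_a|\leq\int_{E_a}\det(I+H/a)\dd x\quad\text{for every }a>0.
\end{equation}
\end{lemma}

\begin{proof}
Consider first the viscosity case. Let $\Gamma_a$ be the convex envelope in $B_1$ of $v_a=u+a|x|^2/2$, so that $A_a=\{\Gamma_a=v_a\}$. Let $H_a=D^2\Gamma_a-aI$, in the sense of Alexandrov. For $a<a'$, the function $\Gamma_{a'}-\Gamma_a-(a'-a)|x|^2/2$ is nonnegative and vanishes on $A_a$. Its Hessian therefore vanishes at almost every density point of $A_a$. Thus there is a single field $H$ such that, for each $a$, $H=H_a$ a.e. on $A_a$.

The function $\Gamma_a-a|x|^2/2$ touches $u$ from below on $A_a$. This gives the differential inequality for $H$ and the bound $H\leq\uT_uI$. Convexity of $\Gamma_a$ for rational $a$ gives $H\geq-\lT_uI$.

We now use \cite[Lemma~3.3]{CC95}. It states that if $v$ is a supersolution of a uniformly elliptic Pucci inequality with bounded right-hand side $F$ in $B_r(x_0)$, and $\varphi$ is convex with $0\leq\varphi\leq v$ and $v(x_0)=0$, then $\varphi\leq C(\sup F^+)|x-x_0|^2$ in $B_{\nu r}(x_0)$. Here $C$ and $\nu$ depend only on $n$ and the ellipticity constants.

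Apply this to $v_a-L$ and $\Gamma_a-L$, where $L$ is an affine support of $\Gamma_a$ at $x_0\in A_a$. By continuity of the data, the constants are locally uniform in $x_0$. Hence $\Gamma_a$ is differentiable on $A_a$, and $D\Gamma_a|_{A_a}$ is locally Lipschitz, with approximate differential $D^2\Gamma_a$ a.e. Every $y\in V_a$ equals $D\Gamma_a(x)/a$ at a corresponding minimizer $x\in E_a$, so the area formula gives \eqref{eq-area}.

In the strong case, $u$ has a second-order expansion a.e.\ \cite{CZ61}, and we take $H=D^2u$. For \eqref{eq-area} we approximate as in \cite[Section~5]{KL26}. Let $V\subset V_a$ be compact, let $E$ be its set of minimizers, and take an open set $O$ with $E\subset O\subset B_r$, $r<1$. Mollifications $u_j$ converge to $u$ uniformly on $\overline B_r$ and in $W^{2,n}(B_r)$. For large $j$ and all $y\in V$, the minimizers of $u_j+\frac a2|\cdot-y|^2$ over $\overline B_r$ lie in $O$. Hence
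\[
|V|\leq\int_O|\det(I+D^2u_j/a)|\dd x.
\]
The determinants converge in $L^1$. It remains to let $j\to\infty$, shrink $O$ to $E$, and exhaust $V_a$.
\end{proof}

\begin{lemma}[Jacobian estimate]\label{lem-jacobian}
Let $\delta\in(0,1)$. There are $\eta_0\in(0,1/2]$ and $C$, depending only on $n$ and $\delta$, with the following property. Suppose that $H$ satisfies \eqref{eq-super} or \eqref{eq-linear} at a point, and that $H\geq-e^GI$ with $G\geq0$. Then
\[
\det(I+e^{-s}H)-1\leq k(s-G)+Ce^{-s}g^n\quad\text{for all }s\geq G,
\]
where $k\geq0$ depends measurably on the data and
\[
\int_0^\infty k(r)e^{\eta_0r}\dd r\leq
\begin{cases}(c_n+\delta)\lambda^{1-n}+C&\text{for \eqref{eq-super}},\\ C\mathcal K&\text{for \eqref{eq-linear}}.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $t=e^{G-s}\leq1$, $N=e^{-s}H\geq-tI$ and $\gamma=e^{-s}g$. Note that $\gamma+\gamma^n\leq t+2e^{-s}g^n$.

For \eqref{eq-super} we have $\tr N^+\leq\lambda^{-1}\tr N^-+\gamma$. If $N\geq0$, then $\det(I+N)\leq(1+\gamma)^n$. If $N$ has at least two negative eigenvalues, then $\det(I+N)\leq(1+nt/\lambda+\gamma)^{n-2}$. In these two cases set $\theta=0$. Otherwise $N$ has exactly one negative eigenvalue $-\theta t$, with $\theta\in(0,1]$ independent of $s$. The arithmetic--geometric mean inequality then gives
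\[
\det(I+N)\leq(1-\theta t)(1+y+\gamma)^{n-1},\qquad y=\frac{\theta t}{(n-1)\lambda}.
\]
We expand the powers, apply Young's inequality to the mixed terms, and use $y^j\leq t\lambda^{2-n}$ for $1\leq j\leq n-2$. In all three cases this yields
\[
\det(I+N)-1\leq(1+\eta_0)(1-\theta t)y^{n-1}+Ct\lambda^{2-n}+Ce^{-s}g^n,
\]
with $C=C(n,\eta_0)$. Let $k(r)$ be the sum of the first two terms on the right, evaluated at $t=e^{-r}$. Substituting $z=\theta e^{-r}$ when $\theta>0$, we find
\[
\int_0^\infty k(r)e^{\eta_0r}\dd r\leq\frac{1+\eta_0}{((n-1)\lambda)^{n-1}}\int_0^1(1-z)z^{n-2-\eta_0}\dd z+2C\lambda^{2-n}.
\]
As $\eta_0\to0$, the integral in $z$ tends to $1/(n(n-1))$. We fix $\eta_0$ small and apply Young's inequality to the last term.

For \eqref{eq-linear}, let $B=N+tI\geq0$, and let $\sigma_j$ denote the elementary symmetric functions of the eigenvalues. For $1\leq j\leq n$,
\[
t^{n-j}\sigma_j(B)\leq\det(B+tI)\leq\frac{(2t\tr\mathbf A+e^{-s}f^+)^n}{\det\mathbf A}\leq Ct^n(\mathcal K+e^{-nG}g^n).
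\]
Hence $\det(I+N)-1\leq\sum_{j\geq1}\sigma_j(B)\leq C(t\mathcal K+e^{-s}g^n)$, and we take $k(r)=C\mathcal Ke^{-r}$.
\end{proof}

We next recall some facts on rearrangements; see \cite[Chapters~2 and~3]{BS88}. Write
\[
\ell(m)=\log\frac{e|B_1|}m,\qquad Qw(m)=\int_m^{|B_1|}\frac{w(r)}r\dd r.
\]
By Hardy's inequality, $Q$ has norm exactly $\tau$ on $L^\tau(0,|B_1|)$ for $1\leq\tau<\infty$. We write $w\prec W$ if $\int_0^rw^*\leq\int_0^rW^*$ for all $r$. This implies $\|w\|_{L^\tau}\leq\|W\|_{L^\tau}$, and $\int w^*\phi\leq\int W^*\phi$ for nonincreasing $\phi\geq0$.

Let $G:B_1\to[0,\infty]$ be measurable. Ryff's theorem, applied to $\arctan G$, gives a measure preserving map $\pi:B_1\to(0,|B_1|)$ with $G=G^*\circ\pi$ a.e. For $0\leq W\in L^1(B_1)$, let $W_G$ be the density of the image of $W\dd x$ under $\pi$. The map $W\mapsto W_G$ is linear and preserves constants, and
\[
W_G\prec W,\qquad QW_G(m)=\int_{\{\pi>m\}}\frac W\pi\dd x.
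\]

\begin{lemma}\label{lem-rearrangement}
Let $\mu(s)=|\{G>s\}|$ for $s\in\mathbb R$, and let $k(x,r)\geq0$ satisfy $\int_0^\infty k(x,r)e^{\eta r}\dd r\leq W(x)$ for some $\eta>0$. Call $s$ \emph{regular} if $\mu(s-r)\leq e^{\eta r}\mu(s)$ for all $r>0$. Let $m\in(0,|B_1|)$, $s_1\geq0$ and $\beta>0$. Suppose that
\[
\mu(s)\leq\beta\int_{\{G\leq s\}}k(x,s-G(x))\dd x
\]
for every regular $s\geq s_1$ with $\mu(s)>m$. Then, with an absolute constant $C$,
\[
G^*(m)\leq\beta\,QW_G(m)+s_1+C\eta^{-1}\ell(m).
\]
\end{lemma}

\begin{proof}
Let $s_1<s_0<G^*(m)$, so that $\mu>m$ on $(-\infty,s_0]$. On this half-line, the Stieltjes measure of $-\log\mu$ has mass at most $\ell(m)$. Its one-sided maximal function exceeds $\eta$ at every irregular point. By the weak type $(1,1)$ inequality, the irregular points of $[s_1,s_0]$ have measure at most $C\ell(m)/\eta$.

If $s\in[s_1,s_0]$ is regular, then for a.e.\ $x$ with $G(x)\leq s$,
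\[
\pi(x)\leq|\{G\geq G(x)\}|=\lim_{s'\uparrow G(x)}\mu(s')\leq e^{\eta(s-G(x))}\mu(s).
\]
Dividing the hypothesis by $\mu(s)$, we obtain
\[
1\leq\beta\int_{\{G\leq s\}}\frac{k(x,s-G(x))\,e^{\eta(s-G(x))}}{\pi(x)}\dd x.
\]
Integrate over the regular $s\in[s_1,s_0]$. Since $\{G\leq s_0\}\subset\{\pi>m\}$ up to a null set, this gives $s_0-s_1-C\ell(m)/\eta\leq\beta\,QW_G(m)$. Finally, let $s_0\uparrow G^*(m)$.
\end{proof}

\section{Logarithmic Hessian estimates}\label{sec-main}

The following rearrangement inequality is the basic form of our estimate.

\begin{proposition}\label{prop-upper}
Let $\lambda^{1-n}\in L^1(B_1)$ and $\delta\in(0,1)$. Consider either of the following cases:
\begin{enumerate}[\rm(i)]
\item $u$ is a supersolution, $\osc u+\|f^+/\lambda\|_{L^n}\leq1$, $G=\log^+\lT_u$ and $c_*=c_n$;
\item $u$ is a solution, $\osc u+\|f/\lambda\|_{L^n}\leq1$, $G=\log^+\min\{\lT_u,\uT_u\}$ and $c_*=c_n/2$.
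\end{enumerate}
Then there is a nonnegative $w\prec\lambda^{1-n}$ such that
\begin{equation}\label{eq-rearrangement}
G^*(m)\leq(c_*+\delta)\,Qw(m)+C(n,\delta)\,\ell(m)\quad\text{for all }m\in(0,|B_1|).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $0\leq u\leq1$. Then $V_a$ contains every $y\in B_1$ with $(1-|y|)^2>2/a$. Put $\underline G=\log^+\lT_u$ and $a=e^s$ with $s\geq0$. The determinant in \eqref{eq-area} is nonnegative on $A_a=\{\underline G\leq s\}$. Enlarging $E_a$ to $A_a$ and subtracting $|A_a|$, we get
\begin{equation}\label{eq-balance}
|\{\underline G>s\}|\leq Ce^{-s/2}+\int_{\{\underline G\leq s\}}\big(\det(I+e^{-s}H)-1\big)\dd x.
\end{equation}
We claim that $\mu(s)=|\{G>s\}|$ satisfies
\begin{equation}\label{eq-volterra}
\mu(s)\leq Ce^{-s/2}+\int_{\{G\leq s\}}k(x,s-G)\dd x,\qquad\int_0^\infty k(x,r)e^{\eta_0r}\dd r\leq(c_*+\delta)\lambda^{1-n}+C,
\end{equation}
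for some $k\geq0$. In case (i), this follows from \eqref{eq-balance} and Lemma~\ref{lem-jacobian}.

In case (ii), let $P=\{\lT_u\leq\uT_u\}$. On $P$ we have $\underline G=G$, and Lemma~\ref{lem-jacobian} bounds the integrand in \eqref{eq-balance} with a kernel $k_+$. Outside $P$ we have $H\leq e^GI$, so the integrand is at most
\[
(1+e^{G-s})^n-1\leq2^ne^{G-s}.
\]
We argue in the same way for $1-u$, with $P$ and its complement exchanged, and obtain a kernel $k_-$ on $B_1\setminus P$. In both inequalities the left-hand side is at least $\mu(s)$. Their average gives \eqref{eq-volterra} with
\[
k=\tfrac12\big(k_+\mathbf 1_P+k_-\mathbf 1_{B_1\setminus P}+2^ne^{-r}\big).
\]

Given $m$, choose $s_1=2\ell(m)+C(n,\delta)$ so that the first term in \eqref{eq-volterra} is at most $\delta m$ for $s\geq s_1$. Lemma~\ref{lem-rearrangement} then applies with $\eta=\eta_0$ and $\beta=(1-\delta)^{-1}$. Since $Q1\leq\ell$, it gives \eqref{eq-rearrangement} with $w=(\lambda^{1-n})_G$, after renaming $\delta$.
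\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Dividing $u$ and $f$ by $U$, we may assume $U=1$. Take $L^\tau$ norms in \eqref{eq-rearrangement} and use
\[
\|Qw\|_{L^\tau(0,|B_1|)}\leq\tau\|\lambda^{1-n}\|_{L^\tau}=\tau\|\lambda^{-1}\|_{L^p}^{n-1}.
\]
This proves (i). For a solution, (i) shows that $\lT_u$ and $\uT_u$ are finite a.e. Hence $u$ is twice differentiable a.e., by the second-order Rademacher--Stepanov theorem \cite{CZ61}. With $G$ as in Proposition~\ref{prop-upper}\,(ii), the two Pucci inequalities give $\|D^2u\|\leq2n\lambda^{-1}e^G+|f|/\lambda$ a.e. Therefore
\begin{equation}\label{eq-hessian}
\log^+\|D^2u\|\leq G+R,\qquad R=\log(2n/\lambda)+\log(1+|f|/\lambda).
\end{equation}
Since $\|R\|_{L^\tau}\leq\delta\|\lambda^{1-n}\|_{L^\tau}+C(n,p,\delta)$, part (ii) follows after renaming $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unbounded}]
We may assume $U=1$ and $\mathcal K\in L^\tau$. The sets $E_a$ increase with $a$: adding $\frac{a'-a}2|\cdot-x|^2$ preserves a minimizer $x$ and moves the vertex towards $x$. Put
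\[
G(x)=\inf\{s\geq0:x\in E_{e^s}\},\qquad\mu(s)=|\{G>s\}|.
\]
By compactness of $\overline B_1$, we have $\{G\leq s\}=E_{e^s}$ for $s\geq0$. For $a\geq1$, comparison with the origin shows that $u\leq1+a/2\leq2a$ on $E_a$. Thus $u+\lT_u\leq3e^G$, and it suffices to estimate $G$. With $a=e^s$, Lemmas~\ref{lem-measure} and~\ref{lem-jacobian} (for $\delta=1/2$) give
\begin{equation}\label{eq-unbounded}
\mu(s)\leq|B_1\setminus V_a|+Ce^{-s}+\int_{\{G\leq s\}}k(x,s-G)\dd x,\qquad\int_0^\infty ke^{\eta_0r}\dd r\leq C\mathcal K.
\end{equation}

We estimate $|B_1\setminus V_a|$ along rays. Let $s\geq L\geq6$, $\varepsilon=2e^{-L/2}$ and $Z=\{0\}\cup E_{ae^{-L}}$, so that $u\leq a\varepsilon^2/2$ on $Z$. For $\nu\in\partial B_1$, let
\[
\rho=\rho(\nu)=\max\{r\in[0,1-2\varepsilon]:r\nu\in Z\}.
\]
If $0\leq t<(1+\rho-\varepsilon)/2$, then $|t-\rho|+\varepsilon<1-t$. Testing the infimum at $\rho\nu$ therefore shows that $t\nu\in V_a$. On the other hand, $G(r\nu)>s-L$ for $\rho<r\leq1-2\varepsilon$. The inequality $(1+\rho)^n\geq1+(2^n-1)\rho^n$ can be written as
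\[
1-\Big(\frac{1+\rho}2\Big)^n\leq(1-2^{-n})(1-\rho^n).
\]
Integration in polar coordinates now yields
\[
|B_1\setminus V_a|\leq(1-2^{-n})\mu(s-L)+C\varepsilon.
\]

Given $m$, choose $L=2\ell(m)+C(n)$ so that $C\varepsilon+Ce^{-L}\leq2^{-n-2}m$, and let $\eta=\min\{\eta_0,2^{-n-2}/L\}$. If $s\geq L$ is regular, then $(1-2^{-n})\mu(s-L)\leq(1-2^{-n-1})\mu(s)$. Hence \eqref{eq-unbounded} gives the hypothesis of Lemma~\ref{lem-rearrangement} with $s_1=L$ and $\beta=2^{n+2}$. We conclude that
\[
G^*(m)\leq C\,Q\mathcal K_G(m)+C\ell(m)^2.
\]
Hardy's inequality and $\mathcal K\geq1$ complete the proof.
\end{proof}

\section{Counterexamples}\label{sec-counterexamples}

We prove a converse to Proposition~\ref{prop-upper}, treating two cases together.
\begin{itemize}
\item In the \emph{supersolution case}, $n\geq2$, $c_*=c_n$, and $\varrho(M)=\max\{1,\tr M^+/\tr M^-\}$ for $M^-\neq0$.
\item In the \emph{solution case}, $n\geq3$, $c_*=c_n/2$, and $\varrho(M)=\max\{\tr M^+/\tr M^-,\tr M^-/\tr M^+\}$ for indefinite $M$.
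\end{itemize}
A smooth function $u$ for which $\varrho(D^2u)$ is defined everywhere is a supersolution, respectively a solution, with $f=0$ and the continuous ellipticity $\lambda=1/\varrho(D^2u)$.

Let $a(M)$ and $b(M)$ be the largest eigenvalues of $M^-$ and $M^+$, and let $S(M)=\max\{a(M),b(M)\}$. For smooth $u$, both $\lT_u$ and $\|D^2u\|$ are at least $a(D^2u)$.

A \emph{splitting tree} is a finite rooted tree whose vertices carry diagonal matrices and positive masses. Each vertex other than a leaf has two children, whose masses add up to its own. Their matrices differ in at most one entry, and their mass-weighted mean is the matrix of the parent. Equal matrices are allowed, so a leaf can be divided into portions. The \emph{segments} of the tree are those joining the matrices of siblings. The following realization lemma is standard; compare \cite{AFS08,CTW26}.

\begin{lemma}\label{lem-realization}
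Consider a splitting tree with root $Z$ of mass $|B_1|$, and let $\varepsilon>0$. There is $\varphi\in C_c^\infty(B_1)$ with $|\varphi|\leq\varepsilon$ such that $u=\frac12Zx\cdot x+\varphi$ has the following properties. Its Hessian lies everywhere within $\varepsilon$ of the union of $\{Z\}$ and the segments. To the leaves, with matrices $M_v$ and masses $m_v$, correspond disjoint open sets of measure at least $(1-\varepsilon)m_v$ on which $D^2u=M_v$.
\end{lemma}

\begin{proof}
Suppose that $D^2u=M$ on an open set $\Omega$, and that $M$ splits into $M+\alpha e_i\otimes e_i$ and $M-\beta e_i\otimes e_i$ with proportions $\theta$ and $1-\theta$. Since $\theta\alpha=(1-\theta)\beta$, there is a smooth $1$-periodic $h$ with $-\beta\leq h''\leq\alpha$, such that $h''=\alpha$ and $h''=-\beta$ on disjoint intervals of lengths arbitrarily close to $\theta$ and $1-\theta$.

Take $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on an open set of nearly full measure, and add $j^{-2}\chi(x)h(jx_i)$ to $u$. The Hessian in $\Omega$ becomes $M+\chi h''(jx_i)e_i\otimes e_i+O(1/j)$, with no error in the interior of $\{\chi=1\}$. Take $j$ large and proceed down the tree.
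\end{proof}

Fix $q>1$. If $n\geq3$, call a diagonal matrix \emph{admissible} if it is indefinite and all its diagonal entries lie in $[-a,-a/q]\cup[b/q,b]$. Call it \emph{balanced} if it is admissible and traceless. If $n=2$, the balanced matrices are the negative multiples of $I$. In every case, balanced matrices satisfy $\varrho=1$ and $a\geq S/(n-1)$.

\begin{lemma}[Building block]\label{lem-block}
For $\delta\in(0,1)$ there are $s\geq1$ and $K_0>1$, depending only on $n$ and $\delta$, with the following property. Let $K\geq K_0$, let $(q-1)(1+K)^{n-1}\leq\delta$, and let $Z$ be balanced. Then there is a splitting tree with root $Z$ such that:
\begin{enumerate}[\rm(i)]
\item $a$ is nondecreasing along every branch, and $\varrho<K$ on all segments;
\item all leaves are balanced and satisfy $S\geq e^sS(Z)$, except for \emph{lost} leaves, which carry at most the fraction $(1+\delta)^2s/(c_*K^{n-1})$ of the mass.
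\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $S(Z)=1$ and regard mass fractions as probabilities. Note that $q\leq1+1/K_0<2$.

Let first $n=2$, and put $s=1$ and $\kappa=K/q$. Starting from $-aI$, split the first entry into $-qa$ and $\kappa a$. After the outcome $-qa$, do the same with the second entry. Each outcome $\kappa a$ is declared lost, and has conditional probability $(q-1)/(q+\kappa)$. The remaining matrix is $-qaI$. After $\lceil1/\log q\rceil$ rounds, the lost fraction is at most $2q(q-1)\lceil1/\log q\rceil/K$. Since $c_2=1/2$, this proves the lemma for large $K_0$.

Now let $n\geq3$ and $\kappa=K/((n-1)q^2)$. We may assume $\kappa>2n$.

\medskip
(\emph{Step 1. The process.}) Let $M$ be admissible, with $j$ negative entries. A \emph{downward move} selects a negative entry $-x$ of least modulus and replaces it by
\[
-qx\ \text{ (a \emph{success}) with probability }\frac{x+b}{qx+b},\qquad b\ \text{ (a \emph{flip}) otherwise}.
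\]
This preserves the mean. An \emph{upward move} is a downward move applied to $-M$.

We move upward if $j=1$ and downward if $j=n-1$. For other $j$, we move downward if $\tr M>0$ and upward if $\tr M\leq0$. There is one modification: if $S(M)\geq e^s$ and a success would reverse the sign of the trace, then in that move $q$ is replaced by the smaller factor which makes the trace zero. We start at $Z$ and stop as soon as one of the following holds:
\begin{itemize}
\item[(R)] $S\geq e^s$ and $\tr M=0$;
\item[(L$_+$)] $b\geq\kappa a$;
\item[(L$_-$)] $a\geq\kappa b$ (this rule is used only in the solution case).
\end{itemize}

The selected entry is never the only one of its sign, and it has least modulus among those of its sign. Consequently, admissibility is preserved, flips change neither $a$ nor $b$, and $a$ and $b$ never decrease. All segments consist of indefinite matrices.

At all times $b<q\kappa a$, and in the solution case also $a<q\kappa b$. Since $\tr M^+/\tr M^-$ is monotone along each segment, (i) follows. Finally, an upward move with $j\geq2$ is made only if $b\leq(n-1)a$, so (L$_+$) can occur only with $j=1$. Likewise, (L$_-$) can occur only with $j=n-1$.

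\medskip
(\emph{Step 2. Termination.}) Consider a state with scale $S_0\geq e^s$. We claim that, with probability at least $c(n)>0$, the process stops with $S\leq20nS_0$. We may ignore (L$_\pm$), which only cause earlier stopping. By symmetry, we may assume $\tr M>0$.

If $j\geq2$, a finite run of downward successes leads to (R). During this run $b$ is fixed, and the modulus of each negative entry grows from some $x_i$ to some $x_i'\leq(n-1)b$. The probability of the run telescopes to
\[
\prod_i\frac{x_i+b}{x_i'+b}\geq n^{-n},
\]
and the final scale is at most $nS_0$.

If $j=1$, the moves are upward until the first flip. Let $y_i$ be the positive entries, and let $y_i'$ be their values when a run of successes first gives $b\geq2S_0$. Since $y_i+a\geq S_0/2$ and $y_i'\leq4S_0$, this run has probability $\prod_i(y_i+a)/(y_i'+a)\geq10^{-n}$. The conditional probability that it continues until $b\geq20S_0$ is at most $(4S_0+a)/(10S_0+a)\leq1/2$. So, with probability at least $10^{-n}/2$, the first flip occurs while $2S_0\leq b<20S_0$. The resulting matrix has $j=2$ and trace at least $b-2a\geq0$. Either (R) holds or the previous case applies, and the claim follows.

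A move at most doubles $S$. Applying the claim at successive passage times, we get $\mathbb P\big(\sup S\geq e^s(80n)^i\big)\leq(1-c(n))^i$ for all $i\geq0$. Hence
\begin{equation}\label{eq-overshoot}
\mathbb E\log\sup S\leq s+C(n).
\end{equation}
Each move succeeds with probability at least $1/2$, so almost every infinite path contains arbitrarily long runs of successes. On an infinite path, every success multiplies $|\det M|$ by $q$. Also $|\det M|$ is bounded away from zero, by admissibility and the monotonicity of $a$ and $b$. Thus $S$ is unbounded on almost every infinite path. By \eqref{eq-overshoot}, the process stops almost surely.

\medskip
(\emph{Step 3. The lost mass.}) Define
\[
\omega(N)=\int_0^1\frac{\det(I+tN)-1}t\dd t=\sum_{i=1}^n\frac{\sigma_i(N)}i,\qquad F(M,t)=\log t-\omega(M/t).
\]
Then $F$ is affine in each diagonal entry of $M$, and $\partial_tF=t^{-1}\det(I+M/t)$.

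Suppose that a move leads to a matrix $M'$ with $a'=a(M')>a$. Then $-a'$ is an entry of $M'$, and $a'\leq qa$. For $t\in[a,a']$ we therefore have
\[
|\det(I+M'/t)|\leq(q-1)(1+q\kappa)^{n-1}\leq\delta,
\]
so that $F(M',a')\geq F(M',a)-\delta\log(a'/a)$. It follows that
\[
(1+\delta)\log a(M)-\omega\big(M/a(M)\big)
\]
is a submartingale. Let $M_T$ be the state of the stopped process after $T$ moves. Since $a(Z)\geq1/(n-1)$, inequality \eqref{eq-overshoot} gives
\[
\mathbb E\,\omega\big(M_T/a(M_T)\big)\leq(1+\delta)s+C(n).
\]

For $N\geq-I$ we have $\det(I+tN)\geq(1-t)^n$, and hence $\omega(N)\geq-n$. At a state of type (L$_+$), one entry of $N=M/a$ equals $-1$ and the others are at least $\kappa/q$. There,
\[
\omega(N)\geq\int_0^1\frac{(1-t)(t\kappa/q)^{n-1}-t}t\dd t=c_nq^{-3(n-1)}K^{n-1}-1.
\]
Thus the probability $P_+$ that $M_T$ is of type (L$_+$) satisfies
\[
P_+\big(c_nq^{-3(n-1)}K^{n-1}-1\big)\leq(1+\delta)s+C(n).
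\]
Choosing $s$ and $K_0$ large, we obtain $P_+\leq(1+\delta)^{3/2}s/(c_nK^{n-1})$. In the solution case, the same argument for $-M$ gives the same bound for (L$_-$).

We cut the process after $T$ moves and declare lost every leaf not of type (R). The probability of not having stopped tends to zero as $T\to\infty$, so (ii) holds for large $T$.
\end{proof}

\begin{proposition}\label{prop-lower}
Let $\delta\in(0,1)$ and $m_0\in(0,|B_1|)$, and let $w:(0,|B_1|)\to[1,\infty)$ be a step function. There is a smooth supersolution, respectively solution, $u$ with $f=0$, continuous $\lambda$, $\osc u\leq1$ and $(\lambda^{1-n})^*\leq w^*$, such that
\begin{equation}\label{eq-lower}
\big(\log^+a(D^2u)\big)^*\big((1-\delta)m\big)\geq(1-\delta)c_*\,Qw(m)-C(n,\delta)\,\ell(m)\quad\text{for }m_0\leq m<|B_1|.
\end{equation}
Near $\partial B_1$, the function $u$ is a quadratic polynomial and $\lambda=1$.
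\end{proposition}

\begin{proof}
It suffices to treat small $\delta$ and to prove \eqref{eq-lower} with $1-C\delta$ in place of $1-\delta$. Take $s$ and $K_0$ from Lemma~\ref{lem-block}, and fix one $q$ that is allowed for all $K\leq(\max w)^{1/(n-1)}$. Put $\widetilde w=w\mathbf 1_{\{w\geq K_0^{n-1}\}}$ and
\[
s'=\frac{(1+\delta)^2s}{(1-\delta)c_*},\qquad r_i=(1-\delta)^i|B_1|,\qquad J_i=(r_{i+1},r_i],\qquad N_i=\Big\lfloor\frac1{s'r_i}\int_{J_i}\widetilde w\dd r\Big\rfloor.
\]

We start with a balanced root of mass $|B_1|$ and scale $S=1/2$, and build a tree in stages. Stage $i\geq0$ begins with balanced \emph{active} leaves of total mass $r_i$, and repeats the following operation $N_i$ times. Each active leaf is divided into portions, one for each nonzero value $v$ of $\widetilde w$ on $J_i$, with masses proportional to $v\,|J_i\cap\{w=v\}|$. To the portion labelled $v$ we attach the block with $K^{n-1}=v$. Lost leaves become inactive.

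The mass lost in stage $i$ from blocks labelled $v$ is at most
\begin{equation}\label{eq-budget}
N_i\,r_i\,\frac{v\,|J_i\cap\{w=v\}|}{\int_{J_i}\widetilde w\dd r}\cdot\frac{(1-\delta)s'}v\leq(1-\delta)\,|J_i\cap\{w=v\}|.
\end{equation}
So at least the mass $r_{i+1}$ remains active, and we deactivate the surplus. We stop after the stage for which $m_0\in J_i$. Let $u$ be given by Lemma~\ref{lem-realization} with small $\varepsilon$, and let $\lambda=1/\varrho(D^2u)$. If no block was used, we take $u$ quadratic. In either case $\osc u\leq1$.

By Lemma~\ref{lem-block}\,(i), $\lambda$ is well defined and $\lambda^{1-n}\leq\max w$ for small $\varepsilon$. A lost leaf labelled $v$ has $\varrho^{n-1}<v$, and every other leaf has $\varrho=1$. For $1\leq t<\max w$, it follows from \eqref{eq-budget} that
\[
|\{\lambda^{1-n}>t\}|\leq(1-\delta)|\{w>t\}|+\varepsilon|B_1|\leq|\{w>t\}|,
\]
provided $\varepsilon|B_1|\leq\delta|\{w=\max w\}|$. Thus $(\lambda^{1-n})^*\leq w^*$.

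Let $m\geq m_0$ lie in $J_i$. The leaves active at the end of stage $i$ have mass $r_{i+1}\geq(1-\delta)m$. They and all their descendants satisfy
\[
\log a\geq s\sum_{l=0}^iN_l-C\geq(1-\delta)\frac s{s'}\,Q\widetilde w(m)-s(i+1)-C.
\]
For $\varepsilon<\delta$, this bound therefore holds for $a(D^2u)$ on a set of measure greater than $(1-2\delta)m$. Since $i+1\leq C\ell(m)$ and $Q\widetilde w\geq Qw-K_0^{n-1}\ell$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tail}]
For every $r\in(0,|B_1|)$ we have
\begin{equation}\label{eq-I}
\mathcal I(m)\geq\mathsf w(r)\log(1+r/m).
\end{equation}
As $\mathsf w$ is unbounded, this shows that $\ell(m)=o(\mathcal I(m))$.

Suppose that $\mathsf w$ is integrable. If $w\prec\lambda^{1-n}$ and $(\lambda^{1-n})^*\leq\mathsf w$, the Hardy--Littlewood inequality gives
\[
Qw(m)\leq\int_0^{|B_1|}\frac{w^*(r)}{m+r}\dd r\leq\mathcal I(m).
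\]
The upper bound for $T$ now follows from Proposition~\ref{prop-upper}.

For $T_{\mathrm{sol}}$ we use \eqref{eq-hessian} and $(G+R)^*(m)\leq G^*((1-\delta)m)+R^*(\delta m)$. The first term is controlled by Proposition~\ref{prop-upper} and $\mathcal I((1-\delta)m)\leq\mathcal I(m)/(1-\delta)$. By Chebyshev's inequality and \eqref{eq-I} with $r=\delta m/2$, the second satisfies
\[
R^*(\delta m)\leq\log\big(2n\,\mathsf w(\delta m/2)\big)+\log\big(1+(\delta m/2)^{-1/n}\big)=o(\mathcal I(m)).
\]

For the lower bounds, let $m'=m/(1-\delta)<|B_1|$. Choose nonincreasing step functions $1\leq w_j\leq\mathsf w$ which increase to $\mathsf w$ a.e. Apply Proposition~\ref{prop-lower} to the function equal to $1$ on $(0,m']$ and to $w_j(r-m')$ for $r>m'$; its rearrangement is at most $\mathsf w$. Letting $j\to\infty$, we see that $T(m)$, respectively $T_{\mathrm{sol}}(m)$, is at least
\[
(1-\delta)c_*\int_0^{|B_1|-m'}\frac{\mathsf w(r)}{m'+r}\dd r-C\ell(m').
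\]
This is infinite if $\mathsf w$ is not integrable. Otherwise it is at least $(1-\delta)^2c_*\mathcal I(m)-O(\ell(m))$ as $m\to0$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-optimal}]
Sufficiency in (i) follows from Theorem~\ref{thm-main} and H\"older's inequality.

\medskip
(\emph{The exponents $p$ and $\tau$.}) The lower bounds in Theorem~\ref{thm-tail} were obtained for $h=\log^+a(D^2u)$, with $u$ smooth and $f=0$. These examples can be moved into $B_{1/2}$: extend $u$ by its quadratic polynomial and $\lambda$ by $1$, and consider $u(2x)/4$. Note also that $\int_{B_1}h^\tau\geq m\,h^*(m)^\tau$.

Take $\mathsf w(r)=(|B_1|/r)^\beta$ with $\beta<(n-1)/p$, so that $\|\lambda^{-1}\|_{L^p}$ is uniformly bounded. If $p<n-1$, choose $\beta=1$. Then $\mathsf w$ is not integrable, and $h^*(m)$ can be arbitrarily large for any fixed $m$. If $p\geq n-1$ and $\tau>p/(n-1)$, choose $\beta>1/\tau$. Then \eqref{eq-I} gives $\mathcal I(m)\geq cm^{-\beta}$, so $m\,\mathcal I(m)^\tau\to\infty$. This proves the necessity of the first two conditions, in both (i) and (ii).

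\medskip
(\emph{The exponent $\sigma$.}) We repeat a classical radial example \cite{Puc66} periodically. Let $\sigma<n$, choose $\alpha\in(0,1)$ with $(2-\alpha)\sigma<n$, and let $\lambda\equiv(1-\alpha)/(2n)$. Put $\phi=\rho^\alpha$, where $\rho^2=|x|^2+\varepsilon^2$. The eigenvalues of $D^2\phi$ are $\alpha\rho^{\alpha-2}$, with multiplicity $n-1$, and $\alpha\rho^{\alpha-2}(1-(2-\alpha)|x|^2/\rho^2)$. Hence the continuous function $F=(\mathcal M^-_{\lambda,1}(D^2\phi))^+$ is supported in $B_{C\varepsilon}$ and bounded by $C\varepsilon^{\alpha-2}$.

For large $N$, set
\[
u(x)=\min_{z\in\mathbb Z^n}\phi(Nx-z),\qquad f(x)=N^2\sum_{z\in\mathbb Z^n}F(Nx-z).
\]
As a minimum of supersolutions, $u$ is a viscosity supersolution, and $0\leq u\leq C(n)$. Moreover, $\int_{B_1}f^\sigma\leq CN^{2\sigma}\varepsilon^{n-(2-\alpha)\sigma}\leq1$ if $\varepsilon=\varepsilon(N)$ is small.

Each $x\in B_{1/2}$ is a convex combination of points of $N^{-1}\mathbb Z^n$ within distance $\sqrt n/N$, and $u=\varepsilon^\alpha$ at these points. Averaging the inequality that defines $\lT_u(x)$ gives
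\[
\lT_u(x)\geq\frac{2N^2}n\big(u(x)-\varepsilon^\alpha\big).
\]
So $\lT_u\geq cN^2$ wherever $\dist(Nx,\mathbb Z^n)\geq1/4$, which is a fixed proportion of $B_{1/2}$. Letting $N\to\infty$ rules out \eqref{eq-quantity} for all $p$ and $\tau$.

\medskip
(\emph{The constants.}) Let $\tau=p/(n-1)\geq1$, and let $w$ be a positive step function. Apply Proposition~\ref{prop-lower} to $Lw$ with $L$ large. Then $\|\lambda^{-1}\|_{L^p}^{n-1}\leq L\|w\|_{L^\tau(0,|B_1|)}$, while
\[
\|\log^+a(D^2u)\|_{L^\tau}\geq(1-\delta)^2c_*L\,\|Qw\|_{L^\tau(m_0,|B_1|)}-C(n,p,\delta).
\]
Let $L\to\infty$, and then $m_0,\delta\to0$. The supremum of $\|Qw\|_{L^\tau}/\|w\|_{L^\tau}$ over positive step functions is $\tau$, and (iii) follows.
\end{proof}

\section{Solutions in the plane}\label{sec-plane}

\begin{proof}[Proof of Theorem~\ref{thm-plane}]
(\emph{Step 1. The estimate.}) Let $g=|f|/\lambda$. We claim that
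\begin{equation}\label{eq-bernstein}
\lambda\|D^2u\|^2\leq-4\det D^2u+2g^2\quad\text{a.e.}
\end{equation}
If $D^2u$ is semidefinite, then $|\Delta u|\leq g$, and both $\|D^2u\|^2$ and $4\det D^2u$ are at most $g^2$. Otherwise the eigenvalues are $b>0>-a$, and by symmetry we may assume $b\geq a$. From $\lambda b\leq a+\lambda g$ and Young's inequality we get $\lambda b^2\leq2ab+g^2$, which gives \eqref{eq-bernstein}.

Let $\zeta\in C_c^\infty(B_1;[0,1])$ equal $1$ on $B_{1/2}$. Put $\psi=\zeta^4$ and $X=\int\psi\lambda\|D^2u\|^2\dd x$. For $u\in W^{2,2}_{\mathrm{loc}}$, integration by parts and approximation give
\begin{align*}
-2\int\psi\det D^2u\dd x&=\int\big(\psi_{11}u_2^2-2\psi_{12}u_1u_2+\psi_{22}u_1^2\big)\dd x\leq C\int\zeta^2|Du|^2\dd x,\\
\int\zeta^2|Du|^2\dd x&=\int\Big(\frac12u^2\Delta(\zeta^2)-\zeta^2u\Delta u\Big)\dd x\leq C\|u\|_{L^\infty}^2+C\|u\|_{L^\infty}\|\lambda^{-1}\|_{L^1}^{1/2}X^{1/2}.
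\end{align*}
Together with \eqref{eq-bernstein}, these imply $X\leq C\|\lambda^{-1}\|_{L^1}\|u\|_{L^\infty}^2+C\|g\|_{L^2}^2$. H\"older's inequality gives $\|D^2u\|_{L^{2p/(p+1)}(B_{1/2})}\leq\|\lambda^{-1}\|_{L^p}^{1/2}X^{1/2}$, and the estimate follows.

\medskip
In the two examples below, $D^2u$ is indefinite and $\lambda^{-1}$ is the ratio of the larger to the smaller modulus of its eigenvalues. Thus $u$ is a solution with $f=0$.

\medskip
(\emph{Step 2. The exponent.}) Fix $\nu>2p/(p+1)$ and a large $L$, and define $\vartheta>0$ by $(L-1)/(2L-1)=2^{-1-\vartheta}$. Split the first entry of $\diag(t,-t)$ into $t/L$ and $2t$. After the outcome $2t$, split the second entry into $-t/L$ and $-2t$. Starting from $\diag(1,-1)$ and repeating this $i$ times, we reach $\diag(t,-t)$ with $t=2^i$ and mass fraction $t^{-2-2\vartheta}$. The eigenvalue ratio is at most $2L$ on all these segments.

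Given a large $K$, choose $i\geq0$ so that $t^{2+2\vartheta}$ is comparable to $K^{p-1}$. Split the first entry once more, into $t/2$ and $Kt$. The leaf $\diag(Kt,-t)$ has ratio $K$ and mass comparable to $K^{-p}$. Lemma~\ref{lem-realization}, with $\varepsilon$ small in terms of $K$ and rescaled to $B_{1/2}$, gives solutions with $\|u\|_{L^\infty}+\|\lambda^{-1}\|_{L^p}\leq C(L,p)$ and
\[
\int_{B_{1/2}}\|D^2u\|^\nu\dd x\geq cK^{\nu\left(1+\frac{p-1}{2+2\vartheta}\right)-p}.
\]
The exponent is positive if $L$ is large, so the integral is unbounded as $K\to\infty$.

\medskip
(\emph{Step 3. The range $p<1$.}) For $N\geq2$ and $\theta\in(1/2,1)$, let
\[
u=e^{x_1}\phi(x_2),\qquad\phi(y)=\arcsin(\theta\sin Ny).
\]
Put $D=1-\theta^2\sin^2Ny$ and $k_\theta=N^2(1-\theta^2)D^{-3/2}$. Then $\phi'=N\theta D^{-1/2}\cos Ny$ and $\phi''=-k_\theta\,\theta\sin Ny$. Since $|\phi|\geq\theta|\sin Ny|$ and $D\leq1$, the quantity $J=\phi'^2-\phi\phi''$ satisfies
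\[
J\geq N^2\theta^2\,\frac{\cos^2Ny+(1-\theta^2)\sin^2Ny}D=N^2\theta^2\geq1,\qquad\phi''^2\leq k_\theta J.
\]
Hence $\det D^2u=-e^{2x_1}J<0$, and
\[
\lambda^{-1}\leq\frac{\|D^2u\|^2}{|\det D^2u|}=\frac{\phi^2+2\phi'^2+\phi''^2}J\leq5+k_\theta.
\]
Fix $N$ and let $\theta\to1$. Writing $D=(1-\theta^2)+\theta^2\cos^2Ny$, we see that $k_\theta$ stays bounded in $L^1(-1,1)$ and tends to zero a.e. It therefore tends to zero in $L^p$ for $p<1$. At the same time, $|u_{12}|\to Ne^{x_1}$ a.e., and $|u|\leq e\pi/2$. Choosing $\theta=\theta(N)$ close enough to $1$ gives the required sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS12}
S.~N. Armstrong, L.~E. Silvestre, and C.~K. Smart.
Partial regularity of solutions of fully nonlinear, uniformly elliptic equations.
\emph{Comm. Pure Appl. Math.}, 65(8):1169--1184, 2012.

\bibitem{AS14}
S.~N. Armstrong and C.~K. Smart.
Regularity and stochastic homogenization of fully nonlinear equations without uniform ellipticity.
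\emph{Ann. Probab.}, 42(6):2558--2594, 2014.

\bibitem{AFS08}
K.~Astala, D.~Faraco, and L.~Sz\'ekelyhidi, Jr.
Convex integration and the $L^p$ theory of elliptic equations.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 7(1):1--50, 2008.

\bibitem{BS88}
C.~Bennett and R.~Sharpley.
\emph{Interpolation of operators}.
Academic Press, Boston, 1988.

\bibitem{Bow26}
D.~Bowman.
Harnack inequality for non-uniformly elliptic equations in non-divergence form.
arXiv:2604.13303, 2026.

\bibitem{CC95}
L.~A. Caffarelli and X.~Cabr\'e.
\emph{Fully nonlinear elliptic equations}.
Amer. Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.

\bibitem{CZ61}
A.-P. Calder\'on and A.~Zygmund.
Local properties of solutions of elliptic partial differential equations.
\emph{Studia Math.}, 20:171--225, 1961.

\bibitem{CTW26}
S.~Chen, N.~S. Trudinger, and X.-J. Wang.
Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients.
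arXiv:2610.23596, 2026.

\bibitem{KL26}
J.~Kim and S.-C. Lee.
Logarithmic Hessian estimates for non-uniformly elliptic equations in non-divergence form.
arXiv:2610.09494, 2026.

\bibitem{LST26}
N.~Q. Le, Q.~Sun, and H.~V. Tran.
Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three.
arXiv:2608.13380, 2026.

\bibitem{Lin86}
F.-H. Lin.
Second derivative $L^p$-estimates for elliptic equations of nondivergent type.
\emph{Proc. Amer. Math. Soc.}, 96(3):447--451, 1986.

\bibitem{Moo19}
C.~Mooney.
A proof of the Krylov--Safonov theorem without localization.
\emph{Comm. Partial Differential Equations}, 44(8):681--690, 2019.

\bibitem{NT23}
T.~M. Nascimento and E.~V. Teixeira.
New regularity estimates for fully nonlinear elliptic equations.
\emph{J. Math. Pures Appl. (9)}, 171:1--25, 2023.

\bibitem{NT26}
T.~M. Nascimento and E.~V. Teixeira.
Sharp Hessian integrability for fully nonlinear elliptic supersolutions in low dimensions.
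arXiv:2609.06817, 2026.

\bibitem{Puc66}
C.~Pucci.
Operatori ellittici estremanti.
\emph{Ann. Mat. Pura Appl. (4)}, 72:141--170, 1966.

\end{thebibliography}

\end{document}
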